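\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\numberwithin{equation}{section}

\newcommand{\eqdef}{\stackrel{\scriptscriptstyle\rm def}{=}}
\newcommand{\htop}{h_{\rm top}}
\newcommand{\hstar}{h^\ast_{\rm top}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\tM}{\widetilde{M}}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}

\title[Exceptional sets via unique ergodicity]
{Exceptional sets for geodesic flows\\ via unique ergodicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gelfert and Riquelme proved that, for the geodesic flow of a complete manifold of pinched negative curvature, the vectors whose $\omega$-limit set misses a given set of less than full $\ast$-entropy form a set of full $\ast$-entropy. We give a short and elementary proof, which needs no lower curvature bound. We construct compact uniquely ergodic sets of almost full entropy, and observe that such a set is automatically disjoint from every set of smaller $\ast$-entropy.
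\end{abstract}

\maketitle

\section{Introduction}

In a chaotic system, the orbits that stay away from a small set tend to be abundant in the sense of dimension or entropy. For homogeneous flows, results of this kind are due to Dani \cite{Dan86} and Kleinbock \cite{Kle98}, among others. Dolgopyat \cite{Dol97} obtained an entropy version for subshifts of finite type, and Campos and Gelfert \cite{CG19} treated nonuniformly hyperbolic diffeomorphisms. Gelfert and Riquelme \cite{GR22} proved a counterpart for geodesic flows of noncompact negatively curved manifolds. This note gives a simpler proof of their theorem.

We need two definitions. Let $F=(f^t)_{t\in\bR}$ be a continuous flow on a metric space $X$, and write $\omega_F(x)$ for the set of accumulation points of $f^t(x)$ as $t\to+\infty$. The \emph{limit $A$-exceptional set} of $A\subset X$ is
\[
	I_F(A)\eqdef\{x\in X\colon \omega_F(x)\cap A=\emptyset\}.
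\]
Let $\cV(x)$ be the set of probability measures that are weak$\ast$ accumulation points of $\frac1n\sum_{k=0}^{n-1}\delta_{f^k(x)}$ as $n\to\infty$. The \emph{topological $\ast$-entropy} of $A$, introduced in \cite{Tho11}, is
\[
	\hstar(F,A)\eqdef\sup\{h_\nu(f^1)\colon \nu\in\cV(x),\ x\in A\},
	\qquad \sup\emptyset\eqdef0.
\]
The topological entropy $\htop(F)\in[0,\infty]$ of the flow is recalled in Section \ref{sec:entropy}.

\begin{maintheorem}\label{the:1}
Let $M$ be a complete connected Riemannian manifold with sectional curvatures at most $-1$, and let $G=(g^t)_{t\in\bR}$ be its geodesic flow on $T^1M$. If $A\subset T^1M$ satisfies $\hstar(G,A)<\htop(G)$, then
\[
	\hstar(G,I_G(A))=\htop(G).
\]
\end{maintheorem}

For pinched curvature and Borel sets $A$, this is \cite[Theorem 1]{GR22}, where $\htop(G)$ is also written $\htop(G,T^1M)$. We derive it from the following result, in which $A$ does not appear. A compact invariant set is \emph{uniquely ergodic} if it carries exactly one invariant probability measure.

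\begin{maintheorem}\label{the:2}
Let $M$ be as in Theorem \ref{the:1} and let $0\le h<\htop(G)$. Then there is a compact, $G$-invariant, uniquely ergodic set $K\subset T^1M$ with $\htop(G|_K)>h$.
\end{maintheorem}

Each single point of such a set $K$ has $\ast$-entropy $\htop(G|_K)$. So if $h\ge\hstar(G,A)$, then $K$ contains no point of $A$, and hence $K\subset I_G(A)$. In particular, $I_G(A)$ contains compact invariant sets whose ordinary topological entropy approaches $\htop(G)$.

The proof in \cite{GR22} builds basic sets from the noncompact Brin--Katok theorem, local product structure, cross sections and rectangles. It codes them as suspension flows, approximates a second time inside the shift, applies Dolgopyat's theorem, and transfers exceptional sets back to the flow. None of these steps is used here. Theorem \ref{the:2} follows from a counting lemma, a shadowing lemma and an explicit subshift, all proved below. Apart from basic Riemannian geometry, we quote only the three general facts listed in Section \ref{ssec:def}.

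Several ingredients have classical sources. The subshift is Grillenberger's permutation construction \cite{Gri73}. Concatenating separated orbit segments that return to one small ball is Katok's idea \cite{Kat80}; see also the chord entropy of \cite{FSV25}. We find such segments without using any measure, by combining a metric that shrinks infinity to a point, as in \cite{HK95}, with the last-exit decomposition familiar from Markov chains. The shadowing lemma is a form of the one of Anosov and Bowen, proved in the manner of the Morse lemma. For compact systems with shadowing, minimal or uniquely ergodic subsystems of large entropy are studied in \cite{LO16,DT18}. Sun's treatment \cite{Sun19} of exceptional sets for compact systems with the approximate product property is close in spirit to our deduction of Theorem \ref{the:1}. For noncompact geodesic flows, approximation of the entropy by compact invariant sets, without unique ergodicity, appears in \cite{OP04} and, with no lower curvature bound, in \cite{LL26}.

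Section \ref{sec:entropy} contains two general lemmas on entropy, Section \ref{sec:geometry} the shadowing lemma, and Section \ref{sec:shift} the subshift. Theorem \ref{the:2} is proved in Section \ref{sec:flow} and Theorem \ref{the:1} in Section \ref{sec:proof}.

\section{Entropy}\label{sec:entropy}

Throughout this section $(X,d)$ is a \emph{proper} metric space, that is, its closed balls are compact, and $f\colon X\to X$ is a homeomorphism.

\subsection{Topological entropy}\label{ssec:def}

Put $d_n(x,y)\eqdef\max_{0\le k<n}d(f^kx,f^ky)$. A set is \emph{$(n,\varepsilon)$-separated} if $d_n(x,y)\ge\varepsilon$ for any two distinct points $x,y$ in it. Let $s(n,\varepsilon,K)$ be the largest cardinality of such a subset of a compact set $K$, and define
\[
	\htop^d(f)\eqdef\sup_{K,\varepsilon}\,\limsup_{n\to\infty}\frac1n\log s(n,\varepsilon,K),
	\qquad
	\htop(f)\eqdef\inf_{d'}\htop^{d'}(f),
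\]
where $d'$ runs over the metrics inducing the topology of $X$. If $X$ is compact, all these metrics give the same value. For a flow, $\htop(F)\eqdef\htop(f^1)$. We use the following standard facts.
\begin{enumerate}
\item[(a)] (Variational principle.) $\htop(f)$ is the supremum of $h_\nu(f)$ over the $f$-invariant probability measures $\nu$; see \cite[Theorem 8.6]{Wal82} for compact $X$ and \cite{HK95} for locally compact $X$.
\item[(b)] If $X$ is compact and $\nu=\int m\,d\lambda(m)$ is the ergodic decomposition of $\nu$, then $h_\nu(f)=\int h_m(f)\,d\lambda(m)$ \cite[Theorem 8.4]{Wal82}.
\item[(c)] If $X$ is compact, then $f$ is uniquely ergodic if and only if the Birkhoff averages of each continuous function converge everywhere to a constant \cite[Theorem 6.19]{Wal82}.
\end{enumerate}

\subsection{Entropy on uniquely ergodic sets}

\begin{lemma}\label{lem:avoid}
Let $K$ be a compact, invariant, uniquely ergodic set for a continuous flow $F$ on $X$. If $\hstar(F,A)<\htop(F|_K)$, then
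\[
	K\subset I_F(A)
	\quad\text{and}\quad
	\hstar(F,I_F(A))\ge\htop(F|_K).
\]
\end{lemma}

\begin{proof}
Let $\mu$ be the $F$-invariant probability measure on $K$. Let $\nu$ be any $f^1$-invariant probability measure on $K$, with ergodic decomposition $\int m\,d\lambda(m)$. The average $\int_0^1f^t_\ast\nu\,dt$ is $F$-invariant, so
\[
	\mu=\int_0^1\!\!\int f^t_\ast m\,d\lambda(m)\,dt.
\]
As $f^t$ commutes with $f^1$, the measure $f^t_\ast m$ is $f^1$-ergodic and has the same entropy as $m$. Thus $h_\nu(f^1)=h_\mu(f^1)$ by (b), and by (a) this common value is $\htop(F|_K)$.

For $x\in K$, the set $\cV(x)$ is nonempty and consists of such measures $\nu$. Hence $\hstar(F,\{x\})=\htop(F|_K)$, and so $x\notin A$. Since $\omega_F(x)\subset K$ for all $x\in K$, both assertions follow.
\end{proof}

\subsection{Orbit segments returning to a small ball}

In the next lemma it is important that $\varepsilon$ does not depend on $\eta$.

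\begin{lemma}\label{lem:loops}
Let $0<a<\htop(f)$. There is $\varepsilon>0$ with the following property. For every $\eta\in(0,\varepsilon]$ there are an open ball $B$ of radius $\eta$ and infinitely many $n\ge1$ such that $B\cap f^{-n}(B)$ contains a finite $(n,\varepsilon)$-separated set with at least $e^{an}$ elements.
\end{lemma}

\begin{proof}
Fix $x_0\in X$ and put
\[
	\phi(x)\eqdef\frac1{1+d(x,x_0)},
	\qquad
	\hat d(x,y)\eqdef\min\{d(x,y),\,\phi(x)+\phi(y)\}.
\]
Since $\phi$ is positive and $1$-Lipschitz, $\hat d$ is a metric. Its balls about $x$ of radius less than $\phi(x)$ are those of $d$, so it induces the same topology. Therefore $\htop^{\hat d}(f)>a$. This gives $\varepsilon>0$ and finite sets $S_m$, $(m,2\varepsilon)$-separated for $\hat d$, such that
\begin{equation}\label{eq:growth}
	\limsup_{m\to\infty}\frac1m\log\card S_m>a.
\end{equation}
The set $Q\eqdef\{\phi\ge\varepsilon\}$ is compact, and $\hat d(x,y)<2\varepsilon$ whenever $x,y\notin Q$.

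Cover $Q$ by open $d$-balls $B_1,\dots,B_q$ of radius $\eta$, and suppose that none of them has the required property. Then there is $C\ge1$ such that, for all $i$ and all $n\ge1$, every $(n,\varepsilon)$-separated subset of $B_i\cap f^{-n}(B_i)$ has at most $Ce^{an}$ elements. (The finitely many exceptional $n$ are absorbed in $C$, as $\overline{B_i}$ is compact.) Using the open $d_n$-balls of radius $\varepsilon$ about a maximal such subset, split $B_i\cap f^{-n}(B_i)$ into at most $Ce^{an}$ \emph{cells}, so that any $x,y$ in the same cell satisfy
\[
	d(f^kx,f^ky)<2\varepsilon\quad\text{for }0\le k\le n.
\]
The case $k=n$ holds because $\eta\le\varepsilon$. For $n=0$, take $B_i$ as the only cell.

Now follow a point $x\in S_m$ during the times $0,\dots,m-1$. Let $s$ be the first time with $f^sx\in Q$, choose $i$ with $f^sx\in B_i$, and let $t$ be the \emph{last} time with $f^tx\in B_i$. Record $i$, the interval $[s,t]$, and the cell of $B_i\cap f^{-(t-s)}(B_i)$ that contains $f^sx$. Repeat from time $t+1$, until no visit to $Q$ remains.

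The recorded intervals are disjoint, and at all other times the orbit is outside $Q$. Two points with the same record therefore satisfy $\hat d_m(x,y)<2\varepsilon$, so they coincide. No index $i$ is recorded twice, so there are at most $(m^2+1)^q$ choices for the indices and their intervals. For each of them there are at most $C^qe^{am}$ choices for the cells. Hence
\[
	\card S_m\le(m^2+1)^q\,C^q\,e^{am},
\]
which contradicts \eqref{eq:growth}.
\end{proof}

\section{Geometry and shadowing in negative curvature}\label{sec:geometry}

\subsection{Distances}

Write $M=\tM/\Gamma$, where $\tM$ is the universal cover and $\Gamma$ is the deck group. For $v\in T^1\tM$, let $t\mapsto v(t)$ be the geodesic with initial vector $v$. Define
\[
	d(v,w)\eqdef\max_{|t|\le1}d(v(t),w(t)).
\]
The distance between two geodesics is convex in $t$, so the maximum is attained at $t=1$ or $t=-1$. This is a proper $\Gamma$-invariant metric inducing the usual topology of $T^1\tM$, and $d(g^tv,v)=|t|$. On $T^1M$ we use the least distance between lifts. That metric is again proper, and the projection $T^1\tM\to T^1M$ is $1$-Lipschitz.

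The bound $-1$ on the curvature enters only through the following standard estimate.

\begin{lemma}\label{lem:convex}
Let $L\subset\tM$ be a geodesic line, $w\in T^1\tM$, and $\psi(t)\eqdef\sinh d(w(t),L)$. Then
\[
	\max\{\psi(t),\psi(-t)\}\ge(1+t^2/2)\,\psi(0)\quad\text{for all }t\ge0.
\]
\end{lemma}

\begin{proof}
The function $r\eqdef d(\cdot,L)$ is smooth off $L$. Let $c\colon[0,R]\to\tM$ be a unit-speed geodesic leaving $L$ orthogonally, and let $\xi\perp c'(R)$. Varying $c$ through such geodesics gives a normal Jacobi field $J$ with $J(R)=\xi$. The function $\langle J',J\rangle$ equals $\Hess r(\xi,\xi)$ at $R$, and it vanishes at $0$ because $L$ is totally geodesic. By the Jacobi equation,
\[
	\langle J',J\rangle'\ge|J'|^2+|J|^2
	=\big(\tanh(t)|J|^2\big)'+|J'-\tanh(t)J|^2.
\]
Integrating, $\Hess r(\xi,\xi)\ge\tanh(R)|\xi|^2$. Since $\Hess r(\nabla r,\cdot)=0$, it follows that, off $L$,
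\[
	\Hess(\sinh r)=\cosh(r)\Hess r+\sinh(r)\,dr^2\ge\sinh(r)\langle\cdot,\cdot\rangle.
\]
So $\psi''\ge\psi$ wherever $\psi>0$. We may assume $\psi(0)>0$ and, reversing $w$ if necessary, $\psi'(0)\ge0$. Then $\psi$ is increasing on $[0,\infty)$, so $\psi''\ge\psi(0)$ there, and the claim follows.
\end{proof}

\subsection{Shadowing}

An \emph{$\eta$-pseudo-orbit} is a sequence $(w_k)_{k\in\bZ}$ in $T^1\tM$ such that $d(g^1w_k,w_{k+1})\le\eta$ for all $k$. Its base points $x_k\eqdef w_k(0)$ satisfy
\begin{equation}\label{eq:mid}
	d(w_k(\pm1),x_{k\pm1})\le\eta.
\end{equation}
Given $v\in T^1\tM$, let $v(s_k)$ be the point of the line $v(\bR)$ closest to $x_k$. The number $s_k$ depends continuously on $v$. We say that $v$ \emph{$\rho$-shadows} the pseudo-orbit if
\begin{equation}\label{eq:shadow}
	s_0=0,\qquad d(v(s_k),x_k)\le\rho,\qquad|s_{k+1}-s_k-1|\le3\rho
	\qquad\text{for all }k\in\bZ.
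\end{equation}

\begin{lemma}\label{lem:shadow}
For every $\rho\in(0,1/5)$ there is $\eta\in(0,\rho]$ such that every $\eta$-pseudo-orbit is $\rho$-shadowed by exactly one vector $v$. Moreover, for all $k\le l$,
\begin{equation}\label{eq:close}
	d(g^{s_k}v,w_k)\le5\rho
	\quad\text{and}\quad
	|s_l-s_k-d(x_k,x_l)|\le2\rho.
\end{equation}
\end{lemma}

\begin{proof}
Choose $\eta\in(0,\rho]$ with $\cosh\eta+\sinh\eta\coth\rho<3/2$. Let $L_m$ be a geodesic line through $x_{-m}$ and $x_m$, and let $D\eqdef\max_{|k|\le m}d(x_k,L_m)$. If $D\ge\rho$, the maximum is attained at some $k$ with $|k|<m$. Lemma \ref{lem:convex} for $w_k$ and $t=1$, together with \eqref{eq:mid}, then gives
\[
	\tfrac32\sinh D\le\sinh(D+\eta)\le(\cosh\eta+\sinh\eta\coth\rho)\sinh D,
\]
a contradiction. So $D<\rho$. All the lines $L_m$ thus pass within $\rho$ of $x_0$, and a subsequence converges to a line $L=v(\bR)$ that passes within $\rho$ of every $x_k$. Choose its origin so that $s_0=0$.

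By the triangle inequality, $|s_l-s_k|$ differs from $d(x_k,x_l)$ by at most $2\rho$. With \eqref{eq:mid} this yields
\[
	1-3\rho\le|s_{k+1}-s_k|\le1+3\rho
	\quad\text{and}\quad
	|s_{k+1}-s_{k-1}|\ge2-4\rho>6\rho.
\]
Hence consecutive increments $s_{k+1}-s_k$ have the same sign. Orient $L$ so that they are positive. Then \eqref{eq:shadow} and the second inequality in \eqref{eq:close} hold. The first one follows from
\[
	d(v(s_k\pm1),w_k(\pm1))\le|s_k\pm1-s_{k\pm1}|+\rho+\eta\le5\rho.
\]

Finally, the line of any other $\rho$-shadowing vector stays at bounded distance from $L$, so it equals $L$ by Lemma \ref{lem:convex}. The conditions $s_0=0$ and $s_1>0$ determine its origin and orientation.
\end{proof}

\section{Approximating the full shift by uniquely ergodic subshifts}\label{sec:shift}

Let $E$ be a finite alphabet and $\sigma$ the left shift on $E^\bZ$. A \emph{subshift} is a nonempty closed set $Y\subset E^\bZ$ with $\sigma(Y)=Y$. Grillenberger's construction \cite{Gri73} achieves unique ergodicity at an entropy cost that is bounded independently of $E$.

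\begin{lemma}\label{lem:shift}
If $N\eqdef\card E\ge2$, there is a uniquely ergodic subshift $Y\subset E^\bZ$ in which, for infinitely many $\ell$, at least $(N/e^2)^\ell$ words of length $\ell$ occur.
\end{lemma}

\begin{proof}
Let $W_0\eqdef E$. Let $W_{k+1}$ consist of the words obtained by concatenating all the words of $W_k$, each exactly once, in any order. Then $W_k$ consists of $N_k$ words of a common length $\ell_k$, where
\[
	N_0=N,\quad\ell_0=1,\quad N_{k+1}=N_k!,\quad\ell_{k+1}=N_k\ell_k\ge2^{k+1}.
\]
From $N_k!\ge(N_k/e)^{N_k}$ we get
\[
	\frac{\log N_{k+1}}{\ell_{k+1}}\ge\frac{\log N_k}{\ell_k}-\frac1{\ell_k},
	\quad\text{and hence}\quad
	\frac{\log N_k}{\ell_k}\ge\log N-2\quad\text{for all }k.
\]
The bi-infinite concatenations of words of $W_k$, with arbitrary position of the origin, form a subshift $Y_k$. As $Y_{k+1}\subset Y_k$, the intersection $Y\eqdef\bigcap_kY_k$ is a subshift. Each $y\in Y$ contains a word of $W_{k+1}$, and so every word of $W_k$. This gives the count.

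Fix a word $w$ of length $|w|$. Let $c_k$ be the total number of its occurrences in the words of $W_k$, divided by $\ell_{k+1}$. Cut $y\in Y$ into words of $W_{k+1}$, and these into words of $W_k$. The occurrences of $w$ that cross no cut have density exactly $c_k$, and the others have upper density at most $|w|/\ell_k$. So the lower and upper frequencies of $w$ in every $y\in Y$ lie in $[c_k,c_k+|w|/\ell_k]$. Letting $k\to\infty$, we see that the frequency exists and does not depend on $y$. By dominated convergence, every invariant probability measure on $Y$ gives this value to the cylinder of $w$. Hence $Y$ is uniquely ergodic.
\end{proof}

\section{Uniquely ergodic sets in a geodesic flow}\label{sec:flow}

Here we prove Theorem \ref{the:2}. The orbit segments of Lemma \ref{lem:loops} serve as the alphabet in Lemma \ref{lem:shift}, and $K$ consists of the orbits that shadow the resulting sequences.

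\subsection{Fixing constants}

Take $a$ with $h<a<\htop(G)$, and let $\varepsilon$ be given by Lemma \ref{lem:loops} for $f=g^1$ on $T^1M$. Choose $0<\rho<\min\{1/5,\varepsilon/21\}$ with $a/(1+3\rho)>h$, and let $\eta\le\rho$ be given by Lemma \ref{lem:shadow}. Lemma \ref{lem:loops} provides a ball $B\subset T^1M$ of radius $\eta/2$, an integer $n\ge1$, and a finite $(n,\varepsilon)$-separated set $E\subset B\cap g^{-n}(B)$ such that
\begin{equation}\label{eq:choice}
	\card E\ge e^{an}
	\quad\text{and}\quad
	\frac{a-2/n}{1+3\rho}>h.
\end{equation}
Let $Y\subset E^\bZ$ be the subshift of Lemma \ref{lem:shift}.

\subsection{Building the set}

Let $u\in T^1\tM$ be a lift of the center of $B$, and put $o\eqdef u(0)$. For each $z\in E$, choose a lift $\tilde z$ and an element $\gamma_z\in\Gamma$ with
\[
	d(\tilde z,u)<\eta/2
	\quad\text{and}\quad
	d(g^n\tilde z,\gamma_zu)<\eta/2.
\]
For $y=(y_j)_{j\in\bZ}\in Y$, define $\alpha_j(y)\in\Gamma$ by $\alpha_0(y)={\rm id}$ and $\alpha_{j+1}(y)=\alpha_j(y)\gamma_{y_j}$ for all $j\in\bZ$. Put
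\[
	w_{jn+k}(y)\eqdef\alpha_j(y)\,g^k\tilde y_j
	\qquad(j\in\bZ,\ 0\le k<n).
\]
This is an $\eta$-pseudo-orbit, because $d(g^n\tilde y_j,\gamma_{y_j}\tilde y_{j+1})<\eta$. Let $v_y$ be the vector that $\rho$-shadows it, with times $s_m(y)$. Let $\pi(y)$ be the projection of $v_y$ to $T^1M$, and let $\tau(y)\eqdef s_n(y)>0$.

We use the uniqueness in Lemma \ref{lem:shadow} twice. First, $w_{m+n}(y)=\gamma_{y_0}w_m(\sigma y)$ for all $m$, so $g^{\tau(y)}v_y=\gamma_{y_0}v_{\sigma y}$, and thus
\begin{equation}\label{eq:return}
	g^{\tau(y)}\pi(y)=\pi(\sigma y).
\end{equation}
Second, $\pi$ and $\tau$ are continuous. Indeed, let $y^{(i)}\to y$. For each $m$ we have $w_m(y^{(i)})=w_m(y)$ when $i$ is large. So the vectors $v_{y^{(i)}}$ stay in a compact set, and any accumulation point satisfies \eqref{eq:shadow} for $y$ and hence equals $v_y$.

It follows that
\[
	K\eqdef\{g^t\pi(y)\colon y\in Y,\ 0\le t\le\tau(y)\}
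\]
is compact and $G$-invariant.

\subsection{Unique ergodicity}

Let $\varphi\colon K\to\bR$ be continuous. Then $\Phi(y)\eqdef\int_0^{\tau(y)}\varphi(g^t\pi(y))\,dt$ is continuous on $Y$. With $T_j\eqdef\sum_{i=0}^{j-1}\tau(\sigma^iy)$, relation \eqref{eq:return} gives
\[
	\frac1{T_j}\int_0^{T_j}\varphi(g^t\pi(y))\,dt
	=\frac{\sum_{i=0}^{j-1}\Phi(\sigma^iy)}{\sum_{i=0}^{j-1}\tau(\sigma^iy)}.
\]
By (c), the right-hand side converges to a constant independent of $y$. The gaps $T_{j+1}-T_j$ are bounded, so the time averages of $\varphi$ along every orbit in $K$ converge to this constant. It is therefore the integral of $\varphi$ for every $G$-invariant probability measure on $K$. Hence $K$ is uniquely ergodic.

\subsection{Estimating the entropy}

Let $y,y'\in Y$ satisfy $y_0\dots y_{\ell-1}\ne y'_0\dots y'_{\ell-1}$, and let $j\ge0$ be the first index with $y_j\ne y'_j$. Then $\alpha_j(y)=\alpha_j(y')$; call this element $\alpha$. Since $E$ is $(n,\varepsilon)$-separated, there is $0\le k<n$ with $d(g^ky_j,g^ky'_j)\ge\varepsilon$. Put $m\eqdef jn+k<n\ell$.

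The base points of either pseudo-orbit satisfy
\[
	d(x_0,o)<\eta/2,\qquad d(x_{jn},\alpha o)<\eta/2,\qquad d(x_{jn},x_m)=k.
\]
Apply the second inequality in \eqref{eq:close} to the pairs $(0,jn)$ and $(jn,m)$. It shows that both $s\eqdef s_m(y)$ and $s'\eqdef s_m(y')$ lie within $4\rho+\eta\le5\rho$ of $d(o,\alpha o)+k$. So $|s-s'|\le10\rho$. The vectors $w_m(y)$ and $w_m(y')$ project to $g^ky_j$ and $g^ky'_j$, and the first inequality in \eqref{eq:close} now gives
\[
	d(g^s\pi(y),g^s\pi(y'))
	\ge d(g^ky_j,g^ky'_j)-10\rho-|s-s'|
	\ge\varepsilon-20\rho>\rho.
\]
Also, $0\le s<(1+3\rho)n\ell$ by \eqref{eq:shadow}.

The flow is uniformly continuous on $[0,1]\times K$. Hence there is $\rho'>0$, independent of $y$, $y'$ and $\ell$, such that the two orbits are at least $\rho'$ apart at the integer time $\lfloor s\rfloor$. Choosing one sequence $y$ for each word of length $\ell$ in $Y$, we obtain a $(\lceil(1+3\rho)n\ell\rceil,\rho')$-separated subset of $K$ with one point per word. By Lemma \ref{lem:shift} and \eqref{eq:choice},
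\[
	\htop(G|_K)\ge\frac{\log\card E-2}{(1+3\rho)n}\ge\frac{a-2/n}{1+3\rho}>h.
\]
This proves Theorem \ref{the:2}.\qed

\section{Proof of Theorem \ref{the:1}}\label{sec:proof}

Let $\hstar(G,A)\le h<\htop(G)$, and let $K$ be given by Theorem \ref{the:2}. By Lemma \ref{lem:avoid},
\[
	\hstar(G,I_G(A))\ge\htop(G|_K)>h.
\]
Letting $h$ increase to $\htop(G)$ gives $\hstar(G,I_G(A))\ge\htop(G)$. The opposite inequality follows from (a), since the measures in each $\cV(x)$ are $g^1$-invariant.\qed

\subsection{Final comments}

We never used that $\Gamma$ acts freely. Both theorems therefore hold on $T^1\tM/\Gamma$ for every discrete group $\Gamma$ of isometries.

The auxiliary result \cite[Theorem 2]{GR22} is the analogue of Theorem \ref{the:1} for the suspension $F$ of a full shift under a continuous function $\tau>0$. It was not needed above, but it also follows from Lemmas \ref{lem:avoid} and \ref{lem:shift}. Recall Abramov's formula \cite{Abr59}: the flow-invariant measure corresponding to a $\sigma$-invariant measure $\nu$ has entropy $h_\nu(\sigma)/\int\tau\,d\nu$. Given $0\le h<\htop(F)$, there are thus an ergodic $\nu$ and $\delta>0$ such that
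\[
	h_\nu(\sigma)-2\delta>hR,\quad\text{where }R\eqdef\int\tau\,d\nu+\delta.
\]
By the Shannon--McMillan--Breiman and Birkhoff theorems and the uniform continuity of $\tau$, for some $n>2/\delta$ there is a set $E$ of at least $e^{n(h_\nu(\sigma)-\delta)}$ words of length $n$ on whose cylinders $\sum_{i=0}^{n-1}\tau\circ\sigma^i\le nR$. Apply Lemma \ref{lem:shift} to the alphabet $E$, spell out the sequences of $Y$, and take all their shifts. The resulting subshift is uniquely ergodic, being a factor of the tower of height $n$ over $Y$. Its entropy is at least $h_\nu(\sigma)-2\delta$, and the mean of $\tau$ on it is at most $R$. Its suspension is therefore uniquely ergodic with entropy greater than $h$, and Lemma \ref{lem:avoid} applies as before.

\end{document}
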